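\documentclass[reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Khintchine inequality for subsystems of prescribed density]
{Khintchine inequality for subsystems of prescribed density in rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Khintchine inequality, rearrangement-invariant spaces, $\Lambda(p)$-sets, bounded orthonormal systems, Banach-Saks sequences}
\subjclass{46E30, 42A55, 46B09}

\begin{abstract}
We determine how dense a subsystem of a uniformly bounded orthonormal system can be made if it is to satisfy the Khintchine inequality in a rearrangement-invariant (r.i.) space $E$. Let $\nu_j/j\ge1$ be non-decreasing. Suppose that either the upper Boyd index of $E$ is less than $1/2$, or $\nu_j/j^{1+\eps}$ is non-decreasing for some $\eps>0$. Then every uniformly bounded orthonormal system has such a subsystem with indices $k_j\le\nu_j$ if and only if both the Rademacher functions and the indicators of the intervals $[0,1/\nu_j]$ satisfy the Khintchine inequality in $E$. One subsystem serves all spaces at once. For $E=L_p$ we obtain Bourgain's $\Lambda(p)$ theorem with the optimal dependence on all parameters: among $N$ functions there are $n$ whose $\Lambda(p)$ constant is $O(\sqrt p+\sqrt n\,N^{-1/p})$, uniformly in $p\ge2$. We also find the optimal density of $p$-Banach-Saks subsystems.
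\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Rodin and Semenov (\cite{RS}, \cite[Theorem 2.b.4]{LT}), the Rademacher functions $f_j=r_j$ satisfy the Khintchine inequality
\begin{equation}\label{kh}
\Big\|\sum_j a_jf_j\Big\|_E\le K\Big(\sum_j|a_j|^2\Big)^{1/2}
\end{equation}
in an r.i. space $E$ exactly when $E$ contains the separable part of $\exp(L_2)$. Sukochev and Zanin \cite{SZ} studied weaker estimates, of Banach-Saks type, for independent identically distributed variables. They applied them to the extraction of subsequences with small sums.

The present paper deals with the quantitative side of extraction, and assumes no independence. Call a sequence $\nu=\{\nu_j\}$ \emph{admissible} for $E$ if every uniformly bounded orthonormal system $\{\varphi_k\}_{k\ge1}$ has a subsystem $f_j=\varphi_{k_j}$ which satisfies \eqref{kh} and for which
\[
k_j\le\nu_j,\qquad j\ge1 .
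\]
Our aim is to describe the admissible sequences. We always assume that the prescribed density $j/\nu_j$ is at most $1$ and does not increase.

For $E=L_p$ this is the circle of questions around Rudin's $\Lambda(p)$ problem \cite{Ru}. Bourgain \cite{B} proved that $N$ uniformly bounded orthonormal functions always include $N^{2/p}$ which satisfy \eqref{kh} in $L_p$, $p>2$, with a constant depending on $p$. Talagrand \cite{T} derived this from a theorem on $2$-smooth Banach spaces, and Burstein, Iosevich and Krause \cite{BIK} recently gave a greedy proof. Ryou \cite{Ry} constructed analogous sets of integers for Orlicz spaces with Matuszewska-Orlicz index greater than $2$. Orlicz spaces close to $L_2$ were treated by Kashin and Limonova \cite{KL}, Limonova \cite{Li} and Burstein \cite{Bu}. At the other end of the scale, results of Kashin and of Astashkin give about $\log N$ functions which behave like Rademacher functions (see \cite{KS,As}).

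Our main result, Theorem \ref{main}, is a criterion for general r.i. spaces. Suppose that the upper Boyd index of $E$ is less than $1/2$, or else that $E$ is arbitrary and $\nu_j/j^{1+\eps}$ is non-decreasing for some $\eps>0$. Then \emph{$\nu$ is admissible for $E$ if and only if \eqref{kh} holds for the two sequences}
\[
f_j=r_j\qquad\text{and}\qquad f_j=\chi_{[0,1/\nu_j]} .
\]
The subsystem does not depend on $E$, and the trigonometric system is the worst case. For example, if $p>2$, then $\nu_j=j^{p/2}$ is admissible for $E$ if and only if $E\supseteq L_{p,2}$. In Theorem \ref{nearL2} we drop both assumptions for all spaces containing $\exp(L_1)$; exactly one further obstruction appears there. In every remaining case the criterion is correct up to a factor $j^\eps$ in $\nu_j$ (Remark \ref{left}).

The results appear to be new even in $L_p$. In Theorem \ref{Lp} and Corollary \ref{finite} we show that among $N$ orthonormal functions bounded by $M$ there are $n$ for which \eqref{kh} holds in all the spaces $L_p$, $2\le p<\infty$, with
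\[
K\le CM\min\big\{\sqrt n,\ \sqrt p+\sqrt n\,N^{-1/p}\big\},
\]
where $C$ is absolute. No choice of $n$ among the first $N$ exponentials does better. Thus the two lower bounds for $\Lambda(p)$ constants found by Rudin are attained together, for all values of $p$, $n$ and $N$. In Theorem \ref{BS} we solve the density problem for $p$-Banach-Saks subsystems.

The upper estimates all come from one distributional inequality for random subsystems, Theorem \ref{master}. Its proof describes the large Fourier coefficients of a function by means of short approximations at successive scales. We claim no novelty for this idea. Multiscale approximation was used by Haviv and Regev \cite{HR} for subsampled Fourier matrices, and greedy and compression arguments were applied to selection problems in \cite{BIK,BIK2}. We also use the double sample of Vapnik and Chervonenkis \cite{VC}. The additional ingredient is the weighted sampling inequality of Proposition \ref{sampling}. Its error term is linear in the smoothness parameter $q$ of $L_q$ and does not depend on the number of functions (compare \cite[Theorems 1 and 2]{GMPT}). This lets us reach $\exp(L_2)$ and treat infinite systems for which no Littlewood-Paley theory is available.

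\section{Definitions and preliminaries}

\subsection{Rearrangement-invariant spaces}
Functions are complex-valued and defined on $[0,1]$, and $\la y,f\ra=\int_0^1y\bar f$. The decreasing rearrangement of $|f|$ is $f^*$. As in \cite{LT}, every r.i. space $E$ is assumed to be separable or to have the Fatou property. Then the K\"othe dual $E^\times$ is norming for $E$, and
\begin{equation}\label{hlp}
\int_0^tf^*\le\int_0^tg^*\ \text{ for all }t\in(0,1]\quad\Longrightarrow\quad\|f\|_E\le\|g\|_E
\end{equation}
(see \cite[Section 2.a]{LT}). In particular, an integral operator with a doubly stochastic kernel is a contraction on $E$.

We put $\Phi_E(t)=\|\chi_{[0,t]}\|_E$. For $\tau\ge1$ let $\sigma_\tau f(t)=f(t/\tau)$. The upper Boyd index is
\[
\beta_E=\lim_{\tau\to\infty}\frac{\log\|\sigma_\tau\|_{E\to E}}{\log\tau},
\]
so that $\beta_{L_p}=1/p$. The space $E$ satisfies an upper $2$-estimate with constant $T$ if $\|\sum f_i\|_E\le T(\sum\|f_i\|_E^2)^{1/2}$ for disjointly supported $f_i$. For $L_p$, $p\ge2$, one can take $T=1$. The Orlicz space $\exp(L_\alpha)$ is generated by a function equivalent to $e^{u^\alpha}$ at infinity. The Lorentz space $\Lambda(\psi)$ has the norm $\int_0^1f^*\,d\psi$.

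Coefficient sequences $a=\{a_j\}$ are finitely supported, $p'=p/(p-1)$, and $e_k(x)=e^{2\pi ikx}$. The letters $C,c$ denote positive constants, which are absolute unless we say otherwise. Throughout,
\[
s=s(t)=\log(e^2/t),\qquad 0<t\le1 .
\]

\subsection{Growth sequences}
A \emph{growth sequence} is a sequence of real numbers
\[
\nu_j=jd_j,\qquad 1\le d_1\le d_2\le\cdots .
\]
It is infinite in statements about admissibility and Banach-Saks sequences, and may be finite elsewhere. Let $K_E\{f_j\}\in[0,\infty]$ be the best constant in \eqref{kh}. We set
\[
R(E)=K_E\{r_j\},\quad H(E,\nu)=K_E\{\chi_{[0,1/\nu_j]}\},\quad B(E,\nu)=\sup_j\sqrt j\,\Phi_E(1/\nu_j).
\]
It is convenient to group the indices dyadically. For $i\ge0$ put $N_i=\nu_{2^i}$, so that $N_{i+1}\ge2N_i$. For coefficients $a$, and for a finitely supported non-negative sequence $c=\{c_i\}$, put
\[
c_i(a)=\Big(\sum_{2^i\le j<2^{i+1}}|a_j|^2\Big)^{1/2},\qquad u_c=\sum_ic_i2^{i/2}\chi_{[0,1/N_i]} .
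\]

\begin{lem}\label{dyadic}
{\rm(i)} We have $\sum_j|a_j|\chi_{[0,1/\nu_j]}\le u_{c(a)}$ and $\|u_c\|_E\le2H(E,\nu)\|c\|_2$.

{\rm(ii)} We have $B(E,\nu)\le H(E,\nu)$. If $E$ satisfies an upper $2$-estimate with constant $T$, then $H(E,\nu)\le4T\,B(E,\nu)$.
\end{lem}

\begin{proof}
(i) The first assertion is the Cauchy-Schwarz inequality. For the second, put $b_j=c_i2^{-i/2}$ for $2^{i-1}<j\le2^i$. Then $\|b\|_2\le\|c\|_2$ and $u_c\le2\sum_jb_j\chi_{[0,1/\nu_j]}$.

(ii) The first assertion follows from $\sum_{j\le n}\chi_{[0,1/\nu_j]}\ge n\chi_{[0,1/\nu_n]}$. Next, let $\Delta_l=(1/N_{l+1},1/N_l]$, with left endpoint $0$ if $N_{l+1}$ is not defined. On $(0,1]$,
\[
u_c=\sum_{r\ge0}2^{-r/2}\sum_{l\ge r}c_{l-r}2^{l/2}\chi_{\Delta_l}.
\]
Each inner sum has norm at most $T\,B(E,\nu)\|c\|_2$. Now use (i).
\end{proof}

\subsection{Lower estimates}
The next two lemmas are variants of classical facts (see \cite{MS} for the first and \cite{Ru} for the second).

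\begin{lem}\label{rad}
For every $n\ge1$ we have $\|\min\{n,\sqrt{ns}\}\|_E\le C\|\sum_{j\le n}r_j\|_E$.
\end{lem}

\begin{proof}
Let $S=\sum_{j\le n}r_j$, $t\le1/2$ and $m=\min\{n,\lfloor\log_2(1/t)\rfloor\}$. Split $S$ into sums $S_1,\dots,S_m$ of at least $n/(2m)$ terms each, and let $y=\prod_l(1+\operatorname{sign}S_l)$. Then $0\le y\le1/t$ and $\int y=1$. Hence
\[
\frac1t\int_0^tS^*\ge\int_0^1yS=\sum_l\|S_l\|_1\ge c\sqrt{nm}\ge c'\min\{n,\sqrt{n(s(t)+1)}\}.
\]
For $t>1/2$ the same bound follows from $\|S\|_1\ge c\sqrt n$. The mean of $s$ over $[0,t]$ is $s(t)+1$. It remains to apply Jensen's inequality and \eqref{hlp}.
\end{proof}

\begin{lem}\label{trig}
Let $k_1<k_2<\cdots$ be positive integers.

{\rm(i)} If $a_j\ge0$, then $\|\sum a_j\chi_{[0,1/k_j]}\|_E\le32\|\sum a_je_{k_j}\|_E$.

{\rm(ii)} If $k_{j+1}\ge3k_j$ for all $j$, then $\|\sum a_jr_j\|_E\le2\|\sum a_je_{k_j}\|_E$.

{\rm(iii)} If $p\ge2$, then $K_{L_p}\{e_{k_j}\}_{j\le n}\ge\frac15\sqrt{\min\{n,p\}}$.
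\end{lem}

\begin{proof}
(i) Let $f=\sum a_je_{k_j}$, regarded as a periodic function, and let $0<t\le1$. Cutting $(0,\infty)$ into intervals of length $t$, we get
\[
2\int_0^tf^*\ge\Big|\int_0^\infty f(x)e^{-x/t}dx\Big|=\Big|\sum_j\frac{a_jt}{1-2\pi ik_jt}\Big|.
\]
For $\theta\ge0$ the real and imaginary parts of $(1-i\theta)^{-1}$ add up to at least $(1+\theta)^{-1}$. So the right-hand side is at least $\frac1{16}\sum a_j\min\{t,1/k_j\}$. Now use \eqref{hlp}.

(ii) The sums $\sum_j\delta_jk_j$ with $\delta_j\in\{-1,0,1\}$ are distinct. Therefore the kernel $\prod_{j\le n}(1+r_j(u)\cos2\pi k_jx)$ is doubly stochastic and maps $e_{k_j}$ to $r_j/2$ for $j\le n$.

(iii) Let $m=\min\{n,\lfloor p\rfloor\}$. For each $x$, some choice of signs gives $|\sum_{j\le m}\pm e_{k_j}(x)|\ge m/2$. The average of $\|\sum_{j\le m}\pm e_{k_j}\|_p^p$ over all signs is thus at least $2^{-m}(m/2)^p\ge(m/4)^p$. So the constant is at least $\sqrt m/4$.
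\end{proof}

\section{Random subsystems}

In the next lemma and proposition all functions are real. Fix $q\ge2$ and put $F(h)=\|h\|_q^2/(2(q-1))$ for $h\in L_q$. This function is differentiable, $F'(0)=0$, and
\begin{equation}\label{smooth}
F(h+u)\le F(h)+\la F'(h),u\ra+\tfrac12\|u\|_q^2 .
\end{equation}
This is the $2$-smoothness of $L_q$. Indeed, at a point $g=h+\tau u\ne0$ the second derivative of $\tau\mapsto F(h+\tau u)$ is at most $\|g\|_q^{2-q}\int|g|^{q-2}u^2\le\|u\|_q^2$.

Let $S$ be a finite set, and for $\alpha\in S$ let $\|x_\alpha\|_q\le1$ and $\ell_\alpha\ge1$. For an integer $i\ge0$ and $m\in\mathbb Z^S$ define
\[
|m|=\sum_\alpha\ell_\alpha|m_\alpha|,\qquad \tau_{i\alpha}=2^{-i}\sqrt{\ell_\alpha},\qquad h(i,m)=\sum_\alpha m_\alpha\tau_{i\alpha}x_\alpha,
\]
\[
A(i,m)=\{\alpha\in S:\ |\la F'(h(i,m)),x_\alpha\ra|>2\tau_{i\alpha}\}.
\]

\begin{lem}\label{greedy}
Let $\|y\|_{q'}\le1$ and $z_\alpha=\la y,x_\alpha\ra^2/\ell_\alpha$. There are $m^0,m^1,\ldots\in\mathbb Z^S$ such that $\sum_{i\ge0}4^{-i}|m^i|\le2q$ and
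\[
\frac{z_\alpha}{36}\le\sum_{i\ge0}4^{-i}\chi_{A(i,m^i)}(\alpha)\le2z_\alpha,\qquad\alpha\in S .
\]
\end{lem}

\begin{proof}
The function $\Psi(h)=\la y,h\ra-F(h)$ vanishes at $0$ and is bounded above by $(q-1)/2$. We start from $h=0$ and modify $h$ in stages $i=0,1,\dots$. At stage $i$, as long as there is an $\alpha$ with $|\la y-F'(h),x_\alpha\ra|>\tau_{i\alpha}$, we add $\pm\tau_{i\alpha}x_\alpha$ to $h$, with the sign of $\la y-F'(h),x_\alpha\ra$. By \eqref{smooth}, such a step increases $\Psi$ by at least $\tau_{i\alpha}^2/2=4^{-i}\ell_\alpha/2$. Hence each stage ends. Moreover, if $L_i$ is the sum of the numbers $\ell_\alpha$ over the steps of stage $i$, then $\sum_i4^{-i}L_i\le q$.

Since $\tau_{i-1,\alpha}=2\tau_{i\alpha}$, at the end of stage $i$ we have $h=h(i,m^i)$, where $|m^i|\le2|m^{i-1}|+L_i$ and $m^{-1}=0$. Thus
\[
\sum_i4^{-i}|m^i|\le\sum_i4^{-i}\sum_{l\le i}2^{i-l}L_l=2\sum_l4^{-l}L_l\le2q .
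\]
At the end of stage $i$ we also have $|\la y-F'(h),x_\alpha\ra|\le\tau_{i\alpha}$ for all $\alpha$, so
\[
\{\alpha:z_\alpha>9\cdot4^{-i}\}\subseteq A(i,m^i)\subseteq\{\alpha:z_\alpha>4^{-i}\}.
\]
The second inclusion gives the upper bound. If $z_\alpha>0$, the least $i$ with $z_\alpha>9\cdot4^{-i}$ is positive because $z_\alpha\le1$. It therefore satisfies $4^{-i}\ge z_\alpha/36$, which gives the lower bound.
\end{proof}

\begin{prop}\label{sampling}
Let $X_1,\dots,X_n$ be independent random elements of the unit ball of $L_q$, each taking finitely many values. Let $\ell_j\ge1$, $0<\lambda_j\le\ell_j/2$ and $\sum_je^{-\ell_j/2}\le q$. With probability at least $1-e^{-2q}$, every $y\in L_{q'}$ satisfies
\[
\sum_j\frac{\lambda_j}{\ell_j}\la y,X_j\ra^2\le144\sum_j\frac{\lambda_je^{\lambda_j}}{\ell_j}\,\E\la y,X_j\ra^2+Cq\|y\|_{q'}^2 .
\]
\end{prop}

\begin{proof}
Let $n_j=\lceil144e^{\lambda_j}\rceil$ and $S=\{(j,l):j\le n,\ 1\le l\le n_j\}$. Take copies $X_{j,l}$ of $X_j$, and indices $\theta_j$ uniformly distributed in $\{1,\dots,n_j\}$, all independent and defined on a finite probability space. We may assume that $X_j=X_{j,\theta_j}$.

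First fix all the $X_{j,l}$, and form the sets $A(i,m)$ with $x_{(j,l)}=X_{j,l}$ and $\ell_{(j,l)}=\ell_j$. These sets do not depend on $\theta$. For $A\subseteq S$ put
\[
Q(A)=\sum_j\lambda_j\Big(\chi_A(j,\theta_j)-\frac{e^{\lambda_j}}{n_j}\sum_l\chi_A(j,l)\Big).
\]
Since $1+(e^\lambda-1)x\le\exp(\lambda e^\lambda x)$ for $\lambda,x\ge0$, we have $\E_\theta e^{Q(A)}\le1$. Define
\[
U_i=\log\sum_{m\in\mathbb Z^S}e^{Q(A(i,m))-|m|},\qquad U=\sum_{i\ge0}4^{-i}U_i .
\]
The term $m=0$ shows that $U_i\ge0$. As $n_je^{-\ell_j}\le145e^{-\ell_j/2}$, we have
\[
\E_\theta e^{U_i}\le\sum_me^{-|m|}=\prod_j\Big(1+\frac2{e^{\ell_j}-1}\Big)^{n_j}\le\exp\Big(4\sum_jn_je^{-\ell_j}\Big)\le e^{580q}.
\]
The numbers $\frac34\cdot4^{-i}$ add up to $1$, so convexity gives $\E e^{3U/4}\le e^{580q}$.

Now fix $y$ with $\|y\|_{q'}\le1$, and take $z_{j,l}$ and $m^i$ from Lemma \ref{greedy}. Multiply the inequality $Q(A(i,m^i))\le U_i+|m^i|$ by $4^{-i}$ and sum over $i$. This gives
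\[
\sum_j\lambda_j\Big(\frac{z_{j,\theta_j}}{36}-\frac{2e^{\lambda_j}}{n_j}\sum_lz_{j,l}\Big)\le U+2q .
\]
Since $2e^{\lambda_j}/n_j\le1/72$, it follows that
\[
\sum_j\lambda_j\Big(\frac{z_{j,\theta_j}}{72}-\frac{2e^{\lambda_j}}{n_j}\sum_{l\ne\theta_j}z_{j,l}\Big)\le U+2q .
\]
Let $\mathcal F$ be generated by all the $\theta_j$ and $X_j$. Conditionally on $\mathcal F$, each $X_{j,l}$ with $l\ne\theta_j$ keeps its original distribution. Take the conditional expectation, and then the supremum over $y$. We obtain
\[
Z:=\sup_{\|y\|_{q'}\le1}\sum_j\frac{\lambda_j}{\ell_j}\big(\la y,X_j\ra^2-144e^{\lambda_j}\E\la y,X_j\ra^2\big)\le72\,\E(U|\mathcal F)+144q .
\]
By Jensen's inequality, $\E e^{Z/96}\le e^{582q}$. Markov's inequality and homogeneity complete the proof.
\end{proof}

Let $\nu$ be a growth sequence, and let $\{\varphi_k\}$ be an orthonormal system with $\|\varphi_k\|_\infty\le M$. Note that $M\ge1$. Starting from $1$, form consecutive blocks of integers of lengths $\lfloor d_1\rfloor,\lfloor d_2\rfloor,\dots$. Choose $k_j$ uniformly from the $j$-th block, independently for different $j$. Then $k_1<k_2<\cdots$ and $k_j\le\nu_j$. Put $g_j=\varphi_{k_j}/M$ and
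\[
W_j(t)=\frac1{td_j}+s+\frac{s\log(1+j/s)}{\log(2+std_j)},\qquad s=s(t).
\]
The rest of the paper rests on the following inequality.

\begin{thm}\label{master}
There is an absolute constant $C_0$ such that, with probability at least $9/10$, the following holds for all $t\in(0,1]$. If $y\in L_2$ is supported on a set of measure at most $t$, then
\begin{equation}\label{dual}
\sum_j\frac{|\la y,g_j\ra|^2}{W_j(t)}\le C_0\,t\,\|y\|_2^2 .
\end{equation}
Consequently, every $f=\sum a_jg_j$ satisfies
\begin{equation}\label{primal}
\frac1t\int_0^t(f^*)^2\le C_0\sum_j|a_j|^2W_j(t).
\end{equation}
\end{thm}

\begin{proof}
The function $W_j$ is non-increasing, because $s\log(1+j/s)$ increases with $s$ and $ts(t)$ increases with $t$. So, at the cost of a factor $e$, it suffices to prove \eqref{dual} for $t=e^{2-q}$, $q=2,3,\dots$. For such $t$ we have $s=q$. We may also take $y$ real, and replace $g_j$ by $X_j=\operatorname{Re}g_j$ or by $X_j=\operatorname{Im}g_j$. In both cases Bessel's inequality and $\lfloor d_j\rfloor\ge d_j/2$ give
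\[
\sum_jd_j\,\E\la y,X_j\ra^2\le2\|y\|_2^2 .
\]

Put
\[
\ell_j=4\log(2+j/q),\qquad b_j=qtd_j\ell_j,\qquad\lambda_j=\tfrac12\min\{\ell_j,\log(1+b_j)\}.
\]
Then $\sum_je^{-\ell_j/2}\le\int_0^\infty(2+x/q)^{-2}dx\le q$. Also $\lambda_je^{\lambda_j}\le e^{2\lambda_j}-1\le b_j$, that is, $\lambda_je^{\lambda_j}/\ell_j\le qtd_j$. If $y$ is supported on a set of measure at most $t$, then
\[
\|y\|_{q'}^2\le t^{1-2/q}\|y\|_2^2\le e^2t\|y\|_2^2 .
\]
By Proposition \ref{sampling}, with probability at least $1-e^{-2q}$ all such $y$ satisfy
\[
\sum_{j\le n}\frac{\lambda_j}{q\ell_j}\la y,X_j\ra^2\le Ct\|y\|_2^2 .
\]
These events decrease as $n$ grows, so the same is true for the full sum. The total probability of failure is at most $2\sum_{q\ge2}e^{-2q}<1/10$.

To obtain \eqref{dual} it remains to check that $q\ell_j/\lambda_j\le CW_j(t)$. We have
\[
\frac{q\ell_j}{\lambda_j}\le2q+\frac{2q\ell_j}{\log(1+b_j)} .
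\]
If $b_j\le1$, the last term is at most $4q\ell_j/b_j=4/(td_j)$. If $b_j>1$, then $\log(1+b_j)\ge\frac12\log(2+qtd_j)$, while $\ell_j\le4\log2+4\log(1+j/q)$. This proves \eqref{dual}.

Finally, $(\int_0^t(f^*)^2)^{1/2}$ is the supremum of $|\la y,f\ra|$ over the functions $y$ as above with $\|y\|_2\le1$. So \eqref{primal} follows from the Cauchy-Schwarz inequality.
\end{proof}

We call a subsystem $\{\varphi_{k_j}\}$ \emph{$\nu$-generic} if $k_j\le\nu_j$ for all $j$ and \eqref{dual} holds for all $t$. By Theorem \ref{master}, such subsystems always exist.

\section{Generic subsystems in rearrangement-invariant spaces}

We begin with two bounds for the weights $W_j$.

\begin{lem}\label{weights}
{\rm(i)} If $0<\gamma<1/2$ and $t\nu_j\ge1$, then $W_j(t)\le C_\gamma\big(s+j(t\nu_j)^{-2\gamma}\big)$.

{\rm(ii)} If $j^\eps\le Dd_j$, where $0<\eps\le1\le D$, then
\[
W_j(t)\le\frac1{td_j}+\frac{C\log(eD)}{\eps}\,s^2 .
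\]
\end{lem}

\begin{proof}
(i) Put $m=t\nu_j$, $x=j/s$ and $\rho=(1-2\gamma)/(1+2\gamma)$. The first term of $W_j(t)$ is $j/m\le jm^{-2\gamma}$. The third is $s\log(1+x)/\log(2+m/x)$. Note that
\[
\rho\log(1+x)\le\log(1+x^\rho)\le x^\rho .
\]
If $m\ge x^{1+\rho}$, the third term is therefore at most $s/\rho$. Otherwise it is at most $2sx^\rho/\rho=2jx^{\rho-1}/\rho\le2jm^{-2\gamma}/\rho$.

(ii) Since $ste^s\ge1$, we have
\[
\eps\log(1+j/s)\le\log(2D)+\log d_j\le\log(2D)+s+\log(2+std_j).
\]
Substitute this into the definition of $W_j$.
\end{proof}

\begin{prop}\label{pointwise}
Let the subsystem be $\nu$-generic, $0<\gamma<1/2$ and $f=\sum a_jg_j$. Then
\[
f^*\le C_\gamma\big(\sqrt s\,\|a\|_2+v\big),\qquad v(t)=\sum_ic_i(a)\,2^{i/2}\min\{1,(tN_i)^{-\gamma}\}.
\]
\end{prop}

\begin{proof}
Fix $t$. Estimate the terms with $t\nu_j\le1$ in $L_\infty$, and the other terms by \eqref{primal} and Lemma \ref{weights}(i). This gives
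\[
f^*(t)\le\sum_{t\nu_j\le1}|a_j|+C_\gamma\sqrt s\,\|a\|_2+C_\gamma\Big(\sum_{t\nu_j>1}|a_j|^2j(t\nu_j)^{-2\gamma}\Big)^{1/2}.
\]
The first sum is at most $u_{c(a)}(t)\le v(t)$. If $2^i\le j<2^{i+1}$ and $t\nu_j>1$, then $j(t\nu_j)^{-2\gamma}\le2^{i+1}\min\{1,(tN_i)^{-2\gamma}\}$. So the square root of the last sum is at most $\sqrt2\,v(t)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $E$ be an r.i. space and $\nu$ a growth sequence. Assume at least one of the following:
\begin{enumerate}
\item[(a)] $\beta_E<1/2$;
\item[(b)] $\nu_j/j^{1+\eps}$ is non-decreasing for some $\eps>0$.
\end{enumerate}
Then the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The sequence $\nu$ is admissible for $E$.
\item[(ii)] There are integers $1\le k_1<k_2<\cdots$ with $k_j\le\nu_j$ and $K_E\{e_{k_j}\}<\infty$.
\item[(iii)] $R(E)<\infty$ and $H(E,\nu)<\infty$.
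\end{enumerate}
More precisely, every $\nu$-generic subsystem satisfies
\begin{equation}\label{upper}
K_E\{\varphi_{k_j}\}\le C'M\big(R(E)+H(E,\nu)\big),
\end{equation}
where $C'$ depends only on the norms $\|\sigma_\tau\|_{E\to E}$ in case {\rm(a)}, and only on $\eps$ in case {\rm(b)}. Conversely, even without {\rm(a)} or {\rm(b)}, all integers $1\le k_1<k_2<\cdots$ with $k_j\le\nu_j$ satisfy
\begin{equation}\label{lower}
R(E)+H(E,\nu)\le34\,K_E\{e_{k_j}\}.
\end{equation}
\end{thm}

\begin{proof}
Inequality \eqref{lower} follows from Lemma \ref{trig}(i), and from Lemma \ref{trig}(ii) applied to a lacunary subsequence of $\{k_j\}$. Thus (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and it remains to prove \eqref{upper}.

Let $f=\sum_{j\le n}a_jg_j$ with $\|a\|_2=1$, and let $c=c(a)$. Since $|f|\le\sqrt n$, Proposition \ref{pointwise} gives $f^*\le C_\gamma(\min\{\sqrt n,\sqrt s\}+v)$. By Lemma \ref{rad},
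\begin{equation}\label{reduce}
\|f\|_E\le C_\gamma\big(R(E)+\|v\|_E\big).
\end{equation}

In case (a) choose $\gamma\in(\beta_E,1/2)$. For $N\ge1$ we have
\begin{equation}\label{dil}
\min\{1,(tN)^{-\gamma}\}\le2\sum_{r\ge0}2^{-r\gamma}\,\sigma_{2^r}\chi_{[0,1/N]}(t).
\end{equation}
Hence $v\le2\sum_r2^{-r\gamma}\sigma_{2^r}u_c$, and Lemma \ref{dyadic}(i) yields
\begin{equation}\label{casea}
\|v\|_E\le4H(E,\nu)\sum_{r\ge0}2^{-r\gamma}\|\sigma_{2^r}\|_{E\to E}.
\end{equation}
The series converges.

In case (b) we may assume that $\eps\le1$. Choose $\gamma<1/2$ such that $\eta=\gamma(1+\eps)-1/2$ is positive. For $l\le i$ we have $N_i\ge2^{(1+\eps)(i-l)}N_l$. If $l<i$ and $1/N_{l+1}<t\le1/N_l$, it follows that
\[
(tN_i)^{-\gamma}\le2\cdot2^{-(1/2+\eta)(i-l)} .
\]
If $t>1/N_0$, then $(tN_i)^{-\gamma}\le2^{-(1/2+\eta)i}$. Therefore
\[
2^{i/2}\min\{1,(tN_i)^{-\gamma}\}\le2^{-\eta i}+2\sum_{l\le i}2^{-\eta(i-l)}2^{l/2}\chi_{[0,1/N_l]}(t).
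\]
Thus $v\le C_\eta+2u_{c'}$, where $c'_l=\sum_{i\ge l}2^{-\eta(i-l)}c_i$. Young's inequality gives $\|c'\|_2\le C_\eta$. Since $\|1\|_E\le R(E)$, Lemma \ref{dyadic}(i) gives $\|v\|_E\le C_\eta(R(E)+4H(E,\nu))$.
\end{proof}

For spaces close to $L_2$, condition (iii) is not always sufficient. The next theorem identifies what is missing. It applies, in particular, to every space containing some $L_p$ with $p<\infty$, except for the spaces $E\supseteq L_2$. For those, every growth sequence is trivially admissible.

\begin{thm}\label{nearL2}
Suppose that $E$ contains the separable part of $\exp(L_1)$ and does not contain $L_2$. A growth sequence $\nu$ is admissible for $E$ if and only if $H(E,\nu)<\infty$ and $\inf_j\nu_j/j^{1+\eps}>0$ for some $\eps>0$.
\end{thm}

\begin{proof}
[Sufficiency] Here constants may depend on $\nu$. Take a $\nu$-generic subsystem. For $y\in L_1$ put $Y(t)=\int_0^ty^*$. We claim that
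\begin{equation}\label{paley}
\sum_j|\la y,g_j\ra|^2\le C\sum_jY(1/\nu_j)^2+C\Big(\int_0^1y^*s\Big)^2 .
\end{equation}
If $\|y\|_{E^\times}\le1$, the sum on the right is at most $H(E,\nu)^2$ by duality. The integral is at most $\sup_L\|\min\{L,s\}\|_E$, which is finite by assumption. So \eqref{paley} implies $K_E\{g_j\}<\infty$.

For $q\ge2$ put $t_q=e^{2-q}$ and $\delta_q=q^2t_q$. Then $\delta_2=4$ and $1/e\le\delta_{q+1}/\delta_q\le5/6$. Since $d_j\to\infty$, the sets
\[
J_q=\{j:\ \delta_{q+1}<1/d_j\le\delta_q\}
\]
are consecutive finite intervals, possibly empty, which cover $\mathbb N$. By \eqref{dual} and Lemma \ref{weights}(ii), if $z$ is supported on a set of measure at most $t_l$, then
\begin{equation}\label{level}
\sum_{q\ge l}\sum_{j\in J_q}|\la z,g_j\ra|^2\le C\delta_l\|z\|_2^2 .
\end{equation}
Put $\mu_0=1$, $\mu_j=d_1+\dots+d_j$ and $Y_j=Y(1/\mu_j)$. As $\mu_{2j}\ge\nu_j$, we have
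\begin{equation}\label{Yj}
\sum_{j\ge0}Y_j^2\le2Y(1)^2+2\sum_{j\ge1}Y(1/\nu_j)^2 .
\end{equation}
If $J_q\neq\emptyset$, let $n_q=\max J_q$ and $\tau_q=1/\mu_{n_q}$.

There is a measure-preserving map $\omega$ of $[0,1]$ with $|y|=y^*\circ\omega$ (see \cite[Chapter 2, Section 7]{BeS}). Write $y_I=y\chi_{\omega^{-1}(I)}$. For $j\in J_q$ we compute $\la y,g_j\ra$ from the decomposition
\[
y=y_{(0,\min\{\tau_q,t_q\}]}+y_{(\tau_q,t_q]}+\sum_{2\le l<q}y_{(t_{l+1},t_l]},
\]
where the middle term is zero if $\tau_q\ge t_q$. This splits $\{\la y,g_j\ra\}_{j\ge1}$ into three sequences.

The $j$-th term of the first sequence has modulus at most $Y(\tau_q)\le Y_j$.

For the second, the inequality $y^*(t)\le Y(t)/t$ gives
\[
\int_{\tau_q}^1(y^*)^2\le\int_1^{\mu_{n_q}}Y(1/x)^2dx\le\sum_{j\le n_q}d_jY_{j-1}^2 .
\]
If $j\in J_l$, then $\sum_{q:\,n_q\ge j}\delta_q\le6\delta_l\le6e/d_j$. By \eqref{level}, the squared $l_2$-norm of the second sequence is thus at most
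\[
C\sum_{q:\,J_q\ne\emptyset}\delta_q\sum_{j\le n_q}d_jY_{j-1}^2\le C\sum_{j\ge0}Y_j^2 .
\]

By the triangle inequality and \eqref{level}, the $l_2$-norm of the third sequence is at most
\[
C\sum_{l\ge2}\delta_l^{1/2}\|y_{(t_{l+1},t_l]}\|_2\le C\sum_{l\ge2}l\,t_l\,y^*(t_{l+1})\le C\int_0^1y^*s .
\]
Together with \eqref{Yj}, these estimates prove \eqref{paley}.

[Necessity] By \eqref{lower}, $H(E,\nu)<\infty$. For the growth condition we use the familiar fact that dense sets contain cubes (compare \cite[Appendix]{GMPT}). Let $A$ be a subsystem of the Walsh-Paley system, with indices $k_j\le\nu_j$, which satisfies \eqref{kh}. Suppose that
\begin{equation}\label{dense}
j\ge2^m(4d_j)^{2^m}
\end{equation}
for some $j$ and $m$. Let $G$ be the group of the first $N$ Walsh functions, where $N$ is a power of $2$ with $\nu_j\le N<2\nu_j$. The set $A_0=A\cap G$ has density at least $1/(2d_j)$ in $G$.

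Suppose that $A_i$ is a union of cosets of a subgroup $G_i$ of order $2^i$, and that $|A_i|\ge2^{i+1}$. Then
\[
\sum_{w\in G\setminus G_i}|A_i\cap wA_i|=|A_i|^2-2^i|A_i|\ge|A_i|^2/2 .
\]
So for some $w\notin G_i$ the set $A_{i+1}=A_i\cap wA_i$ has at least $|A_i|^2/(2N)$ elements. It is a union of cosets of $G_{i+1}=G_i\cup wG_i$. By induction and \eqref{dense},
\[
|A_i|\ge2N(4d_j)^{-2^i}\ge2^{m+1},\qquad i\le m .
\]
Hence $A$ contains a coset of $G_m$. The span of $G_m$ consists of all functions which are constant on each of certain $2^m$ sets of measure $2^{-m}$. It follows that $\|h\|_E\le K\|h\|_2$ for all dyadic step functions $h$ of rank $m$.

If this were true for all $m$, then $E$ would contain $L_2$. So there is an $m$ for which \eqref{dense} fails for every $j$. The growth condition then holds with $\eps=2^{-m}$.
\end{proof}

\section{Generic subsystems in $L_p$-spaces}

Write $K_p=K_{L_p}$ and $B_p(\nu)=\sup_j\sqrt j\,\nu_j^{-1/p}$. The constant in \eqref{upper} is unbounded as $p\to2$. This loss disappears when we use the full strength of \eqref{primal}.

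\begin{thm}\label{Lp}
There is an absolute constant $C$ such that every $\nu$-generic subsystem satisfies
\[
K_p\{\varphi_{k_j}\}\le CM\big(\sqrt p+B_p(\nu)\big)\qquad\text{for all }2\le p<\infty .
\]
Every infinite subsystem of $\{e_k\}_{k\ge1}$ with $k_j\le\nu_j$ satisfies $K_p\{e_{k_j}\}\ge c(\sqrt p+B_p(\nu))$.
\end{thm}

\begin{proof}
The lower bound follows from Lemma \ref{trig}(i),(iii). For the upper bound let $B=\max\{1,B_p(\nu)\}$, which we may assume to be finite. Lemma \ref{dyadic}(ii) gives $H(L_p,\nu)\le4B$, and the classical Khintchine inequality gives $R(L_p)\le C\sqrt p$. If $p\ge3$, then $\|\sigma_\tau\|_{L_p\to L_p}\le\tau^{1/3}$, and we apply \eqref{reduce} and \eqref{casea} with $\gamma=2/5$. The case $p=2$ is trivial.

Let $2<p<3$ and $\eps=p/2-1$. Then $j^\eps\le B^3d_j$. Put $L=\eps^{-1}\log(eB^3)$. Let $f=\sum a_jg_j$ with $\|a\|_2=1$, and consider the non-increasing functions
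\[
w_1=\Big(\sum_j|a_j|\chi_{[0,1/\nu_j]}\Big)^2,\quad w_2=\sum_jj|a_j|^2\chi_{[0,1/\nu_j]},\quad w_3(t)=\frac L{2\sqrt t}\chi_{[0,L^{-2}]}(t).
\]
Split $f$ as in Proposition \ref{pointwise}, and apply \eqref{primal} and Lemma \ref{weights}(ii). Since $ts^2\le C\sqrt t$, we get
\[
\int_0^t(f^*)^2\le C\Big(tw_1(t)+\sum_{t\nu_j>1}\frac{|a_j|^2}{d_j}+L\sqrt t\Big).
\]
The left-hand side is at most $1$. So we may replace $L\sqrt t$ by $\min\{1,L\sqrt t\}=\int_0^tw_3$. As $1/d_j=j/\nu_j$, we conclude that
\[
\int_0^t(f^*)^2\le C\int_0^t(w_1+w_2+w_3),\qquad0<t\le1 .
\]
By \eqref{hlp}, $\|f\|_p^2\le C\sum_{i=1}^3\|w_i\|_{p/2}$. Now $\|w_1\|_{p/2}\le16B^2$, and
\[
\|w_2\|_{p/2}\le\sum_j|a_j|^2j\nu_j^{-2/p}\le B^2 .
\]
Direct integration gives $\int w_3^{p/2}\le2L^{2\eps}$. Since $L\ge1$ and $2\eps\le1$, it follows that
\[
\|w_3\|_{p/2}\le2L^{2\eps}\le2\eps^{-2\eps}\log(eB^3)\le CB^2 .\qedhere
\]
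\end{proof}

\begin{cor}\label{finite}
Let $\varphi_1,\dots,\varphi_N$ be orthonormal, $\|\varphi_k\|_\infty\le M$ and $1\le n\le N$. There is a set $I\subseteq\{1,\dots,N\}$ with $|I|=n$ such that
\[
K_p\{\varphi_k\}_{k\in I}\le CM\min\big\{\sqrt n,\ \sqrt p+\sqrt n\,N^{-1/p}\big\}\qquad\text{for all }2\le p<\infty .
\]
If $\varphi_k=e_k$, the reverse inequality holds, with an absolute constant, for every $I$ with $|I|=n$.
\end{cor}

\begin{proof}
Apply Theorems \ref{master} and \ref{Lp} to $\nu_j=jN/n$, $j\le n$. Here $B_p(\nu)=\sqrt n\,N^{-1/p}$. The bound $M\sqrt n$ is trivial. The reverse inequality follows from Lemma \ref{trig}(i) with all $a_j=1$, and from Lemma \ref{trig}(iii).
\end{proof}

In particular, one can keep $\min\{N,\lfloor pN^{2/p}\rfloor\}$ functions with the constant $CM\sqrt p$. This is the order of the constant for the Rademacher system.

For an infinite set $A\subseteq\mathbb N$, the function $\kappa(p)=K_p\{e_k\}_{k\in A}$ has the following properties, by H\"older's inequality and Lemma \ref{trig}(iii):
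\begin{equation}\label{profile}
\begin{gathered}
\kappa:[2,\infty)\to[1,\infty],\qquad\kappa(2)=1,\qquad\kappa(p)\ge\sqrt p/5,\\
\log\kappa\ \text{is a convex lower semicontinuous function of }1/p .
\end{gathered}
\end{equation}
Up to absolute constants there are no other restrictions.

\begin{cor}
For every $\kappa$ satisfying \eqref{profile} there is a set $A\subseteq\mathbb N$ such that $c\,\kappa(p)\le K_p\{e_k\}_{k\in A}\le C\kappa(p)$ for all $p\ge2$.
\end{cor}

\begin{proof}
The numbers $\nu_j=\sup_{r\ge2}(\sqrt j/\kappa(r))^r$ are finite and form a growth sequence with $B_p(\nu)\le\kappa(p)$. Let $1<b<\kappa(p)$. The function $\log\kappa$ is the supremum of its minorants which are affine in $1/r$. So there are $x,N>0$ such that $\sqrt x\,N^{-1/r}\le\kappa(r)$ for all $r\ge2$, and $\sqrt x\,N^{-1/p}>b$. The case $r=2$ gives $x\le N$. Hence $N>1$, and then $x>1$. For $j=\lfloor x\rfloor$ we have $\nu_j\le N$, so $B_p(\nu)\ge b/\sqrt2$. It remains to apply Theorem \ref{Lp} to a $\nu$-generic subsystem of $\{e_k\}$.
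\end{proof}

\section{Applications to Banach-Saks sequences}

Following \cite{SZ}, we call a sequence in $E$ a $p$-BS-sequence if, for each of its subsequences, the sum of the first $n$ terms has norm $O(n^{1/p})$.

\begin{thm}\label{BS}
Let $1<p\le2$, $\beta_E<1/p'$, and let $\nu$ be a growth sequence. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every uniformly bounded orthonormal system has a subsystem with indices $k_j\le\nu_j$ which is a $p$-BS-sequence in $E$.
\item[(ii)] The system $\{e_k\}_{k\ge1}$ has such a subsystem.
\item[(iii)] $\|\sum_{j\le n}r_j\|_E=O(n^{1/p})$ and $\Phi_E(1/\nu_n)=O(n^{-1/p'})$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Lemma \ref{trig}(i), and Lemma \ref{trig}(ii) applied to a lacunary subsequence, show that (ii) implies (iii).

Assume (iii). Constants may now depend on $E$, $p$ and $\nu$. Choose $\beta_E<\beta<\gamma<1/2$ with $\beta/(2\gamma)<1/p'$. We have $\|\sigma_\tau\|_{E\to E}\le C\tau^\beta$, so \eqref{dil} gives
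\begin{equation}\label{plateau}
\big\|\min\{1,(tN_i/\tau)^{-\gamma}\}\big\|_E\le C\tau^\beta\Phi_E(1/N_i)\le C\tau^\beta2^{-i/p'},\qquad\tau\ge1 .
\end{equation}
Take a $\nu$-generic subsystem, and let $f=\sum_{j\in A}g_j$ with $|A|=n$. Then $|f|\le n$ and $c_i(\chi_A)^2\le\min\{2^i,n\}$. Put $\tau_i=(2^i/n)^{1/(2\gamma)}$. By Proposition \ref{pointwise},
\begin{multline*}
f^*(t)\le C\min\{n,\sqrt{ns}\}+C\sum_{2^i\le n}2^i\min\{1,(tN_i)^{-\gamma}\}\\
+C\sum_{2^i>n}n\min\{1,(tN_i/\tau_i)^{-\gamma}\}.
\end{multline*}
Lemma \ref{rad} and \eqref{plateau} now give
\[
\|f\|_E\le Cn^{1/p}+C\sum_{2^i\le n}2^{i/p}+Cn^{1/p}\sum_{2^i>n}(2^i/n)^{\beta/(2\gamma)-1/p'}\le Cn^{1/p}.\qedhere
\]
\end{proof}

\section{Concluding remarks and examples}

The first example is the analogue of the Rodin-Semenov theorem at Bourgain's density.

\begin{ex}
Let $2<p<\infty$. The sequence $\nu_j=j^{p/2}$ is admissible for an r.i. space $E$ if and only if $E\supseteq L_{p,2}$. In particular, it is admissible for $L_{p,q}$ exactly when $q\ge2$.
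\end{ex}

\begin{proof}
Here $N_i=2^{ip/2}$. The discrete Hardy inequality gives $\|u_c\|_{p,2}\le C_p\|c\|_2$. Conversely, every $h\in L_{p,2}$ satisfies $h^*\le u_c$ for the square summable sequence $c_i=2^{-i/2}h^*(1/N_{i+1})$. If $H(E,\nu)<\infty$, the series defining this $u_c$ converges in $E$. By Lemma \ref{dyadic}(i), therefore, $H(E,\nu)<\infty$ if and only if $E\supseteq L_{p,2}$. This inclusion also implies $R(E)<\infty$. Apply Theorem \ref{main}, case (b).
\end{proof}

\begin{ex}
Let $\alpha>0$ and $1<p\le2$. A growth sequence $\nu$ is admissible for $\exp(L_\alpha)$ if and only if
\[
\alpha\le2\quad\text{and}\quad\liminf_{j\to\infty}j^{-\alpha/2}\log\nu_j>0 .
\]
Every uniformly bounded orthonormal system has a $p$-BS-subsystem in $\exp(L_\alpha)$ with $k_j\le\nu_j$ if and only if
\[
\alpha\le p'\quad\text{and}\quad\liminf_{j\to\infty}j^{-\alpha/p'}\log\nu_j>0 .
\]
\end{ex}

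\begin{proof}
The space $\exp(L_\alpha)$ is $2$-convex, its upper Boyd index is $0$, and $\Phi_E(t)$ is equivalent to $s(t)^{-1/\alpha}$. The norm of $\sum_{j\le n}r_j$ is of order $n^{\max\{1/2,\,1-1/\alpha\}}$ (see \cite{RS} and \cite[Sections 5 and 6]{SZ}). Apply Lemma \ref{dyadic}(ii) and Theorems \ref{main} and \ref{BS}.
\end{proof}

\begin{ex}\label{lorentz}
If $\beta_{\Lambda(\psi)}<1/2$, then $\nu$ is admissible for $\Lambda(\psi)$ if and only if
\[
\int_0^1\sqrt{s}\,d\psi<\infty\qquad\text{and}\qquad\sum_j\psi(1/\nu_j)^2<\infty .
\]
On the other hand, $\nu_j=j\log^2(ej)$ satisfies condition {\rm(iii)} of Theorem \ref{main} for $L_{2,1}=\Lambda(t^{1/2})$, but is not admissible for this space.
\end{ex}

\begin{proof}
For $a_j\ge0$, the norm of $\sum a_j\chi_{[0,1/\nu_j]}$ in $\Lambda(\psi)$ equals $\sum a_j\psi(1/\nu_j)$. Hence $H(\Lambda(\psi),\nu)^2=\sum\psi(1/\nu_j)^2$. The integral condition is that of Rodin and Semenov. The two assertions now follow from Theorems \ref{main} and \ref{nearL2}, respectively.
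\end{proof}

\begin{rem}\label{left}
For an arbitrary r.i. space $E$ and growth sequence $\nu$, condition {\rm(iii)} of Theorem \ref{main} is necessary for the admissibility of $\nu$, by \eqref{lower}. By case {\rm(b)}, it is sufficient for the admissibility of $\{j^\eps\nu_j\}$ for every $\eps>0$. Example \ref{lorentz} shows that the factor $j^\eps$ cannot always be omitted. We have no exact criterion when, simultaneously, $\beta_E\ge1/2$, the space $E$ does not contain the separable part of $\exp(L_1)$, and $\nu$ fails {\rm(b)}.
\end{rem}

\end{document}
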